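# Incentives and Efficiency in the Marriage Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-to-one matching when both sides report preferences and agents may remain single. With at least two agents on each side, every group strategy-proof and Pareto efficient mechanism takes exactly one of three forms. It begins with a "royal couple," or as a house allocation mechanism with the women as objects, or as one with the men as objects. This gives a recursive characterization of the whole class in terms of house allocation, for all market sizes and with no symmetry assumption. We also describe how the side treated as objects can affect the outcome. If a man and a woman can each insist on staying single, they must be a royal couple.

## 1 Introduction

A clearinghouse that matches workers to firms, or refugees to hosts, collects preferences from both sides. No stable mechanism makes truthful reporting dominant for everyone (Roth, 1982). A designer who puts incentives first therefore needs to know which mechanisms are group strategy-proof and Pareto efficient.

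The corresponding question has been answered for house allocation (Pycia and Ünver, 2017; Bade, 2020) and for roommates (Root and Ahn, 2020). Root and Ahn name two-sided matching as one of the two main outstanding cases. It is difficult because it contains house allocation twice, since either side can be treated as objects. One might also expect many hybrids, in which some men and some women hold rights and trade them with one another.

We show that in the marriage market with the option of remaining single, there is only one hybrid. It is the royal couple of Bade and Root (2023), in which one man and one woman either marry each other or choose freely among everyone else. Every other mechanism is led by one side. At each profile, some members of that side receive what a house allocation mechanism gives them, whether or not their partners find them acceptable. The remaining agents face a smaller market, to which the same result applies.

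The result is a reduction: it takes house allocation mechanisms as building blocks and does not classify them again. The proof uses the option of remaining single throughout. It does not cover the variant in which everyone must be matched, which is how Root and Ahn formulate the constraint.

### 1.1 Literature Review

The closest result is that of Bade and Root (2023). For balanced markets in which everyone is matched, they show that group strategy-proofness, efficiency and gender-neutrality force a succession of royal couples. Gender-neutrality excludes the mechanisms led by one side, and their proof uses it to extract a roommates mechanism. To our knowledge, no structural description was known without such an axiom, with or without single agents.

Our main tool is the two-agent theorem of Root and Ahn (2020), and we follow their method of applying it to marginal mechanisms. Option sets are due to Barberà (1983). Building mechanisms from consistent rules for residual markets follows Pápai (2000) and Pycia and Ünver (2017).

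Kuwahara and Sugano (2026) study how few blocking pairs a group strategy-proof mechanism can guarantee. Their Serial Pair Dictatorship lets a firm decide between two workers who both want it. We show that the reports of the side treated as objects always act in essentially this way. Alcalde and Barberà (1994) show that strategy-proofness and efficiency are incompatible with individual rationality. Under group strategy-proofness, we find that protecting just one agent on each side already determines the first step of the mechanism.

## 2 Preview with Three Mechanisms

- **Top trading cycles.** Each woman is owned by a man. Men point to their favorite women, women point to their owners, and cycles are matched. The women's reports play no role.

- **A pair of choosers.** Two fixed men name their favorite alternatives. If they name the same woman, she takes the one she prefers and the other gets his second choice. This is a step of Serial Pair Dictatorship. The woman's report matters, but she cannot refuse both men.

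- **A royal couple.** A fixed man and a fixed woman marry if each ranks the other first. Otherwise each takes their favorite among their other alternatives.

For any fixed reports of the women, the first two are steps of house allocation mechanisms. The third is not, because the royal woman can stay single while the royal man wants her.

A simple test separates these cases. Suppose everyone asks to stay single, and see who can obtain a partner by deviating alone. Say that one agent *dominates* another if the first can obtain the second in this way but not conversely. In the first two examples every woman is dominated. In the third, neither royal is. We will see that this test determines the form of every group strategy-proof and efficient mechanism.

## 3 Model

There are finite sets $M$ of men and $W$ of women. Each agent reports a strict ranking of the other side together with $\emptyset$, which stands for being single. All rankings are allowed. A **matching** $\mu$ gives each agent $j$ an assignment $\mu_j$, and partnerships are mutual. A **submatching** is a matching of a subset of the agents, some of whom may be single. A **mechanism** $f$ maps each profile $R$ to a matching.

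### 3.1 Notation

An agent **abstains** by ranking $\emptyset$ first. An agent **lists** $p,q$ by ranking $p$ first, $q$ second and $\emptyset$ third, and similarly for a list of length one. We write $O$ for a profile at which everyone abstains.

The **option set** $g_j(R)$ consists of the assignments $j$ can obtain by varying their own report. A profile $R'$ is a **monotone transformation** of $R$ at $\mu$ if every alternative that an agent $j$ ranks above $\mu_j$ at $R'$ is also ranked above $\mu_j$ at $R$.

Every definition and result has a mirror image, obtained by exchanging men and women.

### 3.2 Desiderata

A mechanism is **group strategy-proof** if no coalition can misreport so that all its members are weakly better off and one is strictly better off. It is **admissible** if it is group strategy-proof and Pareto efficient. Individual rationality is not imposed.

A mechanism $h$ is **men-efficient** if its outcome is always Pareto efficient for the men alone. Suppose $h$ is admissible and men-efficient. Fixing the women's reports then gives a group strategy-proof and efficient house allocation mechanism, with women as houses and with outside options. If $|W|\ge|M|$, its restriction to men who rank $\emptyset$ last belongs to the class described by Pycia and Ünver (2017) and Bade (2020).

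## 4 Characterization Results

### 4.1 One Agent on a Side

These markets are the base of the recursion. Suppose $W=\{x\}$, and call a man *willing* if he prefers $x$ to $\emptyset$.

**Proposition 1.** *A mechanism for this market is admissible if and only if there are sets $K,F\subseteq M$ and a weak order on $K$ such that:*

1. *if some man in $K$ is willing, $x$ gets her favorite among the willing men of $K$ who are highest in the order;*
2. *otherwise, she gets her favorite among $\emptyset$, the men in $F$, and the willing men.*

### 4.2 Many Agents

**Definition 1.** Let $|M|,|W|\ge2$. A mechanism is **royal** if there are a man $m$ and a woman $w$ such that one of the following rules holds at all profiles.

- *Matched by default:* $m$ and $w$ marry exactly when at least one ranks the other first.
- *Unmatched by default:* they marry exactly when both do.

When they do not marry, each receives their favorite alternative other than the other royal.

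To describe the remaining mechanisms, we generalize the notion of a trading cycle.

**Definition 2.** A **men's deal** consists of:

- a submatching $\nu$ whose agents, the *participants*, are a nonempty set of men together with their partners;
- for each participant $j$, a set $U_j$ of alternatives, with $\emptyset\in U_j$ whenever $j$ is a woman.

The deal is **available** at $R$ if each participant $j$ ranks only members of $U_j$ above $\nu_j$. A mechanism **honors** the deal if its outcome contains $\nu$ whenever the deal is available.

Availability depends neither on the reports of nonparticipants nor on whether the women find their partners acceptable. A trading cycle is a deal in which the men's sets $U_j$ are empty and the women's sets contain everything.

**Definition 3.** A mechanism $f$ is **led by the men** if there are an admissible men-efficient mechanism $h$ and a collection $\Delta$ of men's deals such that some deal in $\Delta$ is available at every profile, and both $f$ and $h$ honor every deal in $\Delta$.

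**Theorem 1.** *Let $|M|,|W|\ge2$. Every admissible mechanism is royal, led by the men, or led by the women, and these cases are mutually exclusive. It is led by the men if and only if every woman is dominated at $O$.*

The proof is in the Appendix, and we sketch it here. Suppose a woman $y$ stays single. The men who dominate $y$ turn out to be insulated from the other men, who can change neither the membership of this group nor its assignments. If another single woman can obtain a member of the group, then the men who dominate her form a strictly smaller group. When every woman is dominated at $O$, these groups are nonempty, and a smallest one yields a deal. We then extend the deals to a men-efficient mechanism. If instead each side has an undominated agent, we show that those two agents are a royal couple.

Theorem 1 gives a recursive description of the whole class.

**Theorem 2.** *Let $|M|,|W|\ge2$. A mechanism is admissible if and only if it results from one of the following constructions or from its mirror image.*

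1. *Apply a royal rule. Match the remaining agents by any admissible mechanism, which may depend on the submatching just formed.*
2. *Take an admissible men-efficient mechanism, and a collection of men's deals that it honors, at least one of which is available at each profile. For each deal take an admissible mechanism for the nonparticipants, so that deals available at the same profile lead to the same final matching. Carry out an available deal and then its continuation.*

*Proof.* By Appendix A.1, an admissible $f$ has admissible residual mechanisms $f/\nu$ with $f(R)=\nu\cup(f/\nu)(R)$ whenever $\nu\subseteq f(R)$. Necessity therefore follows from Theorem 1.

For sufficiency we check two properties: the outcome survives monotone transformations, and a matching that everyone ranks first is chosen. The continuations have both, so only the first step matters. An available deal remains available after a monotone transformation. It is contained in a unanimously favored matching because an efficient mechanism honors it.

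A royal step also agrees with a unanimously favored matching. After a monotone transformation, a royal who received their first choice has the same first choice. A royal who did not was either claimed or refused by the other royal, whose first choice is unchanged. A refused royal keeps the same favorite among the other alternatives. So the step is unchanged. ∎

The consistency requirement in the second construction plays the role that persistence of ownership plays in top trading cycles. If all deals available at a profile have the same submatching, as with a pair of choosers, the continuation after each submatching is arbitrary.

### 4.3 The Reports of the Other Side

A men-efficient mechanism may still consult the women. The next result describes how.

**Proposition 2.** *Let $h$ be admissible and men-efficient, and suppose that woman $x$ has more than one option at $R$. Then all her options are men, whom we call her suitors. Holding the other reports fixed, there is a set $A\subseteq W\setminus\{x\}$ such that:*

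1. *each rejected suitor has option set $A\cup\{\emptyset\}$;*
2. *every woman outside $A\cup\{x\}$ is matched to a man whose assignment does not depend on $x$'s report;*
3. *if $A$ is nonempty, there are exactly two suitors.*

After the couples in (2) are set aside, either $x$ is the last woman or she is breaking a tie between a pair of choosers.

## 5 Applications

An agent has a **veto** if abstaining always leaves that agent single.

**Corollary 1.** *Let $|M|,|W|\ge2$. If an admissible mechanism gives a veto to some man and to some woman, then they are a royal couple, unmatched by default, and nobody else has a veto.*

*Proof.* An agent with a veto is undominated, so the mechanism is royal. A royal can claim any nonroyal on the other side. Under matching by default, each royal can also claim the other. ∎

Following Bade and Root, call a mechanism **weakly gender-neutral** if it commutes with some relabeling that exchanges the two sides.

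**Corollary 2.** *If $|M|=|W|\ge2$, every weakly gender-neutral admissible mechanism is royal.*

*Proof.* If it were led by one side, it would be led by both. ∎

So the royal first step of Bade and Root is also necessary when agents may stay single.

## 6 Conclusion and Future Directions

An admissible marriage mechanism proceeds through rounds of house allocation, run by one side or the other, and rounds with a royal couple. This continues until one side has at most one agent left.

Two questions remain open. The first is whether the same trichotomy holds when everyone must be matched. It fails for two couples, where the problem is a vote between two matchings, but it may hold in larger markets. The second is whether a similar reduction connects many-to-one matching to school choice.

## A Appendix

Throughout, $f$ is admissible.

### A.1 Preliminary Observations

Group strategy-proofness is equivalent to strategy-proofness together with nonbossiness. It is also equivalent to **monotonicity**: $f(R')=f(R)$ whenever $R'$ is a monotone transformation of $R$ at $f(R)$. See Root and Ahn (2020, Proposition 1), who credit Pápai, Takamiya and Alva. A group strategy-proof mechanism is efficient on its image. So a mechanism is admissible exactly when it is monotone and chooses any matching that everyone ranks first.

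Efficiency implies that two agents who each prefer $\emptyset$ to the other are never matched. We use this without comment, along with two further facts.

**(F1)** Moving an alternative that is not an option to the top of one's ranking leaves the outcome unchanged.

**(F2)** A monotone transformation weakly shrinks every option set. Hence a change that preserves, for each agent, the set of alternatives ranked above the assignment preserves all option sets.

(F1) follows from strategy-proofness and nonbossiness. For (F2), let $j$ move some $p\notin g_j(R)$ to the top, and then transform the other reports. The outcome never changes, so $p\notin g_j(R')$. In particular, option sets do not depend on how a single, abstaining agent ranks the other side.

**Residual mechanisms.** Given a submatching $\nu$, extend a profile of the remaining agents as follows. The agents of $\nu$ rank their assignments first, and the others rank the agents of $\nu$ last. The outcome contains $\nu$, since otherwise imposing $\nu$ would be a Pareto improvement. The rest of the outcome defines an admissible mechanism $f/\nu$. By monotonicity,

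$$\nu\subseteq f(R)\quad\Longrightarrow\quad f(R)=\nu\cup(f/\nu)(R),$$

and $(f/\nu)/\nu'=f/(\nu\cup\nu')$.

**Two agents.** Fix all reports except those of $i$ and $j$. Let $I$ be the set of pairs of assignments they can receive, with projections $X_i$ and $X_j$. An agent's *favorite* is their best element of the relevant projection. Theorem 1 of Root and Ahn (2020), applied to $I$, states the following.

> Each pair in $(X_i\times X_j)\setminus I$ has a local dictator, $i$ or $j$. Two such pairs that share a coordinate have the same local dictator. If the pair of favorites is in $I$, it is chosen. Otherwise its local dictator gets their favorite, and the other agent gets the best compatible alternative.

This gives a third fact.

**(F3)** The option set of $i$ depends on $j$'s report only through $j$'s favorite.

With the other reports fixed, a man $m$ and a woman $w$ **meet** if some reports of theirs match them to each other. He can **force** her if he gets her whenever he ranks her first, whatever she reports. He **dominates** her if he can force her and she cannot force him.

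A woman is **idle** if she abstains and is single. A man is **loose** if he is single or his partner prefers $\emptyset$ to him.

**Lemma 1.** *Suppose $m$ and $w$ meet. Put $A=X_m\setminus\{w\}$ and $B=X_w\setminus\{m\}$.*

*(a) If one dominates the other, the dominating agent always gets their favorite.*

*(b) If both can force, they marry exactly when at least one has the other as favorite. If neither can, they marry exactly when both do. In either case, when they do not marry they get their best elements of $A$ and $B$.*

*(c) Suppose $m$ does not dominate $w$. If he changes his report, and they are matched to each other neither before nor after, then her assignment and $g_w\setminus\{m\}$ are unchanged.*

*Next, let $w$ be any idle woman and $m$ any man.*

*(d) If $m$ is loose, they meet. He dominates her if and only if $w\in g_m$ and $m\notin g_w$. If he prefers his assignment to $w$, she dominates him if and only if $m\in g_w$ and $w\notin g_m$.*

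*Proof.* The sets $A$ and $B$ are nonempty, because the two do not marry when both abstain. The pairs in $\{w\}\times B$ lie outside $I$ and share a local dictator, as do the pairs in $A\times\{m\}$. The first dictator is $m$ exactly when he can force her. The second is $w$ exactly when she can force him.

A pair in $(A\times B)\setminus I$ shares a coordinate with a pair of each kind. So either one agent is the local dictator everywhere, or the two dictators differ and $A\times B\subseteq I$. This gives (a) and (b), which imply (c).

For (d), suppose a loose $m$ does not meet $w$. By (F1) they can move each other to the top without changing the outcome, which is then inefficient. Next, $w$'s favorite is $\emptyset$, so he can force her exactly when $w\in g_m$. In that case he prefers his assignment to her, since she is single. Whenever he prefers his assignment to her, she can force him exactly when $m\in g_w$. ∎

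### A.2 The Men Who Dominate a Woman

For an idle woman $y$, let $D(y)$ be the set of men who dominate her.

**Lemma 2.** *Let $y$ be idle at $R$, and let $l\notin D(y)$ be a man. Let $R'$ differ from $R$ only in his report. Suppose he is loose at both profiles and is not matched to $y$ at $R'$. Then:*

*(a) $y$ is idle at $R'$, and $l\notin D(y)$ there;*

*(b) for each man $i\ne l$, each of the statements $y\in g_i$ and $i\in g_y$ holds at $R$ if and only if it holds at $R'$, so $D(y)$ is unchanged;*

*(c) every man in $D(y)$ keeps his assignment.*

*Proof.* By Lemma 1(d), $l$ meets $y$. Lemma 1(c) gives (a) and the claim about $i\in g_y$. The roles of $R$ and $R'$ are now symmetric. Write $(R,\rho)$ for $R$ with $i$'s report replaced by $\rho$.

Suppose $y\in g_i(R)\setminus g_i(R')$. Let $\rho$ be $R_i$ with $y$ moved to the top. At $(R',\rho)$ the outcome is $f(R')$, so $l$ meets $y$ there. At $(R,\rho)$, $i$ gets $y$. By Lemma 1(c), $l$ dominates $y$ when $i$ reports $\rho$. Thus $y\in g_l$ and $l\notin g_y$ at $(R',\rho)$.

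By (F2), $l\notin g_y(R')$. If $l$ takes $y$ at $(R',\rho)$, then $i$ does not get her, so restoring $R_i$ is a monotone transformation. Hence $y\in g_l(R')$. So $l\in D(y)$ at $R'$, a contradiction. This proves (b).

For (c), suppose $i\in D(y)$ prefers $t=f_i(R)$ to $f_i(R')$, so that $t\notin g_i(R')$. Let $\rho$ rank $t$ first and $y$ second. At $(R,\rho)$ the outcome is $f(R)$, and at $(R',\rho)$, $i$ gets $y$. As before, $y\in g_l$ and $l\notin g_y$ at $(R,\rho)$.

By (F2), $y\in g_l(R)$. Since $i$ dominates $y$, his favorite in their two-agent problem is $t$ under both $R_i$ and $\rho$. By (F3), $l\notin g_y(R)$. Again $l\in D(y)$, a contradiction. ∎

When all women abstain, every man is loose.

**Lemma 3.** *Suppose all women abstain, $y$ and $z$ are single, $i\in D(y)$, and $i\in g_z$. Then $D(z)\subsetneq D(y)$.*

*Proof.* Since $i\notin D(z)$, it suffices to rule out a man $a\in D(z)\setminus D(y)$. We may choose how $y$ and $z$ rank the men. As $i\in g_z$, either $z$ can force $i$ or he prefers her to his assignment.

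*Case 1: $z$ can force $i$.* Let $z$ rank $a$ last, and make three changes.

1. Let $a$ list $z$. He gets her, and by Lemma 2 the set $D(y)$ and $i$'s assignment are unchanged.
2. Let $z$ list $i$, keeping $a$ last. By (F2) the outcome and all option sets are unchanged.
3. Restore $a$'s report. He dominates $z$, so he regains his original assignment.

Lemma 2 applies to the third change, so $i$ keeps his original assignment. But now only $z$'s report differs from the original profile, so she gets $i$. This is a contradiction.

*Case 2: $i$ prefers $z$ to his assignment.* If $a$ can force $y$, then $y$ can force $a$, since $a\notin D(y)$. Case 1 with the roles exchanged then gives $D(y)\subseteq D(z)$, which is false. So $y\notin g_a$.

Let $y$ rank $a$ above $i$, and let $z$ rank $i$ above $a$. Let $a$ move $y$ to the top. The outcome is unchanged, and we still have $i\in D(y)\setminus D(z)$ and $a\in D(z)\setminus D(y)$. Now let $a$ list $y,z$ and let $i$ list $z,y$. We reach this profile in two ways.

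If $a$ moves first, he gets $z$. By Lemma 2, $i$ keeps his assignment and the option $y$. So $z$ is still not an option for him, and he then gets $y$.

If $i$ moves first, he gets $y$. By Lemma 2 applied to $z$, $a$ keeps the option $z$, so he then gets $y$ or $z$.

The final outcome therefore matches $i$ with $y$ and $a$ with $z$. All four prefer to exchange partners, contradicting efficiency. ∎

**Lemma 4.** *Suppose $M$ is nonempty and every woman is dominated at $O$. Then at every profile some men's deal honored by $f$ is available.*

*Proof.* Availability does not depend on where women rank $\emptyset$, so take a profile $R$ at which all women abstain. For each submatching below, $U_j$ is the set of alternatives that $j$ ranks above their assignment at $R$. If no woman is single at $R$, the whole outcome is an honored deal by monotonicity. Suppose then that some woman is single.

*Step 1: choosing the deal.* Call $(R^*,y)$ a *candidate* if all women abstain at $R^*$, $y$ is single, and the men in $D(y)$ and their partners report as in $R$. Candidates exist, with $R^*=R$. Choose one that minimizes $|D(y)|$. Let $S=D(y)$, and let $\nu$ be the submatching formed by $S$ and their partners. Call all other agents *outsiders*.

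The set $S$ is nonempty. Otherwise we could let the men abstain one at a time, and Lemma 2 would show that $y$ is undominated at $O$.

Call a profile *reachable* if it is obtained from $R^*$ by moves of two kinds:

- a single outside woman reorders the men and continues to abstain;
- an outside man changes his report and does not get $y$.

By (F2) and Lemma 2, at every reachable profile $y$ is idle, $D(y)=S$, and the outcome contains $\nu$. Consider the property

$$(*)\qquad\text{the outcome contains }\nu,\text{ and no man in }S\text{ is an option of an outside woman.}$$

*Step 2: $(*)$ holds at every reachable profile where each outside man lists at most one woman.* Suppose $i\in S$ is an option of an outside woman $z$. When she takes $i$, the outside men who list her are single. By monotonicity she can still take $i$ after these men abstain. Their abstention gives a reachable profile at which $z$ is single and $i\in g_z$. By Lemma 3, $D(z)\subsetneq S$ there. This is a smaller candidate, a contradiction.

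*Step 3: the deal is honored.* By monotonicity it suffices to consider a profile $R'$ at which the participants report as in $R$. Let $\mu=f(R')$. We may assume that each outsider lists only their partner in $\mu$, or abstains if single. We move from $R^*$ to $R'$.

First let all outside men abstain. The outside women are then single. Give each her report from $R'$ with $\emptyset$ moved to the top. Next give each outside man other than $\mu_y$ his report from $R'$. If $\mu_y$ is an outside man who cannot now force $y$, do the same for him. The resulting profile is reachable, and satisfies $(*)$ by Step 2.

We claim that $(*)$ survives when an outside woman $z$ switches to her report from $R'$. If she is already matched, her partner lists her, so he is $\mu_z$ and the switch is monotone. Otherwise she is idle. Each $i\in S$ is loose, so he meets her. Since $i\notin g_z$, she neither dominates him nor gets him. By the mirror image of Lemma 1(c), he keeps his assignment.

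Suppose that after the switch some $i\in S$ is an option of another outside woman $z'$. Let $z'$ move $i$ to the top. Before the switch this changes nothing, while after it she gets him. So, with this report of $z'$, $z$ meets $i$ and changes his assignment. Hence $z$ dominates $i$, and gets him by ranking him first. Restoring the report of $z'$ is then monotone. So $i\in g_z$ before the switch, contradicting $(*)$. This proves the claim.

If $\mu_y$ is an outside man who has not yet moved, he can force $y$. He does not dominate her, so she can force him. In this case let $y$ switch first. She gets him, and his own switch is then monotone and preserves $(*)$. Finally, let the remaining outside women switch. We arrive at $R'$ with $\nu\subseteq\mu$. ∎

### A.3 Undominated Agents on Both Sides

**Lemma 5.** *Let $a\neq b$ be men and $x\ne y$ women. Suppose that, at $O$, $y$ is undominated, $y$ does not dominate $b$, and $a$ can force $x$. Then $b$ can force $x$ at $O$. Moreover $b$ beats $a$ at $x$, meaning that $b$ gets $x$ whenever both list $x$ and everyone else abstains.*

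*Proof.* Suppose both list $x$ and everyone else abstains. One of them gets her, since otherwise monotonicity would contradict that $a$ can force her. If $b$ gets her, then by monotonicity he can force her at $O$. So if the lemma fails, there is an abstaining report of $x$ at which $a$ gets her. Fix such a report. If $b$ cannot force $x$ at $O$, every abstaining report will do, and we choose one that ranks $a$ last.

Starting from $O$, let $a$ list $x$ if $y$ can force him. Otherwise he cannot force $y$ either, and we let him list $y,x$. In both cases he gets $x$, and $a\in g_y$. Next let $b$ list $x$. By Lemma 2 applied to these two changes, $y$ is idle, $a\in g_y$, and $y$ does not dominate $b$. Since $a$ does not get $y$, monotonicity and the choice of $x$'s report show that he still gets $x$.

Suppose $b$ cannot force $x$ at $O$. Let $x$ list $b$, keeping $a$ last. This changes no option set. Now let $y$ list $a$. She gets him, and by the mirror image of Lemma 1(c), $b$ stays single. Then $b$ and $x$ are single and list each other, contradicting efficiency.

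Suppose instead that $b$ can force $x$ at $O$. Let $y$ list $a$. Again she gets him and $b$ stays single. Let $a$ remove $x$ from his list, which is monotone. Now let $y$ abstain again. This last profile also arises from $O$ by a change of $a$'s report that leaves everyone single, followed by $b$ listing $x$. By (F2), $b$ gets $x$ there, and by Lemma 2, $y$ does not dominate him. Yet her last change altered his assignment, contradicting the mirror image of Lemma 1(c). ∎

**Lemma 6.** *Let $|M|,|W|\ge2$. If a man $m$ and a woman $w$ are both undominated at $O$, then $f$ is royal with couple $(m,w)$.*

*Proof.* At $O$, either each can force the other or neither can. Call this the couple's *type*.

*Step 1: at $O$, nobody else can force $m$ or $w$.* Suppose $z\ne w$ can force $m$. Then $m$ can force $z$. Take a man $b\ne m$.

If $w$ does not dominate $b$, Lemma 5 shows that $b$ can force $z$ and beats $m$ at $z$. A second application shows that $m$ beats $b$ at $z$, which is absurd. So $w$ can force $b$.

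Now $m$ is undominated and dominates neither $w$ nor $z$. By the mirror image of Lemma 5, $z$ can force $b$ and beats $w$ at $b$. A second application shows that $w$ beats $z$ at $b$, a contradiction. The argument for $w$ is symmetric.

*Step 2: everyone else lists $m$ or $w$.* Call the couple's reports *basic* if each of the two either abstains or lists the other. Fix basic reports, and start with everyone else abstaining. We claim that the outcome is unchanged when any set $J$ of other agents switch, the men to listing $w$ and the women to listing $m$.

Take a minimal $J$ for which this fails. By (F1) every member of $J$ gets the partner they list, so $J$ contains at most one man and one woman. If $J$ is a singleton, monotonicity contradicts Step 1. If $J=\{b,z\}$, then $b$ and $z$ meet, and each one's switch changes the other's assignment. By Lemma 1(c) each dominates the other, which is impossible. This proves the claim.

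So when everyone else has switched, the couple meets, has the same type, and the sets $A,B$ of Lemma 1 both contain $\emptyset$. If $m$ abstains and $w$ lists $b\ne m$, she gets $b$, since otherwise she and $b$ would both be single. Thus $B$ is *full*, meaning that it contains every alternative other than $m$. Likewise $A$ is full.

*Step 3: everyone else ranks $m$ or $w$ first.* Change the lower rankings one agent at a time. We show that the type and fullness are preserved when a man $b$ changes his. The case of a woman is symmetric.

Whenever $w$ can choose $b$, (F3) shows that her option set is unchanged. This applies when $m$ abstains. If neither of the couple can force, it also applies when $m$ lists $w$. So the couple still meets, and $B$ is still full.

By monotonicity, the reports of the couple at which $b$ gets $w$ are the same as before, and give the same outcomes. So $A$ is still full. Whether $w$ can force $m$ is determined by her options when he abstains. Whether $m$ can force $w$ is determined by whether $b$ gets her when $m$ lists her and she lists $b$. Neither has changed.

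*Step 4: arbitrary reports.* Given any reports of the others, let each move $m$ or $w$ to the top. At basic reports the couple is then married or both are single, so undoing these moves is monotone. Hence the couple always meets, always has the same type, and always has $\emptyset$ in both $A$ and $B$. By Lemma 1(b) and symmetry, it remains to show that each woman $y\ne w$ always belongs to $A$.

Suppose not. Then there is a profile at which $m$ lists $y$, $w$ abstains, and both are single. Call such a profile *bad*. Let each other man list $w$ and then his current partner, if any. Let each woman other than $w$ and $y$ list $m$ and then her current partner, if any. By monotonicity and (F1) the outcome is unchanged. Now $B$ is full: when $m$ abstains, $y$ can move him to the top without effect for any report of $w$, and Step 3 applies.

Suppose first that $y$ is matched to some man $b$. Let her list $b,m$, which is monotone. Then let $w$ list $b$. She gets him, and $m$ stays single because $y\notin A$. Now $y$ is single too, and matching her to $m$ is a Pareto improvement. So $y$ is single at every bad profile.

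Let $y$ abstain, which is therefore monotone, and let $w$ list some $b\ne m$. She gets him, and $m$ and $y$ are single. Let $b$ list $w,y$, and let everyone other than $m,w,y,b$ list only their current partner or abstain if single. This is monotone, so still $y\notin A$. Let $w$ abstain again. The profile is bad, so $y$ is single, and therefore so is $b$.

Finally let $y$ list $b$. She has the option $\emptyset$, so she does not get $m$, and the profile is again bad. Then $y$ and $b$ are both single and prefer each other, contradicting efficiency. ∎

### A.4 Proof of Theorem 1

**Lemma 7.**

*(a) If an honored men's deal is available, no participating man prefers $\emptyset$ or a nonparticipating woman to his assignment.*

*(b) Let $f$ be royal with couple $(m,w)$. Under matching by default, an honored men's deal is available exactly when $m$ ranks $w$ first. Under the other rule, one is available exactly when he does not.*

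*(c) If an honored women's deal is available at every profile, then $f$ honors no men's deal.*

*Proof.* (a) Let all women and all nonparticipating men abstain, except that the preferred woman, if there is one, lists the man in question. The deal is still available, and the outcome is inefficient.

(b) In the stated cases, giving $m$ his first choice is an honored deal. In the other cases $w$ is single if she abstains, so she participates in no available honored deal. But she also gets any man she lists, so no such deal exists.

(c) Suppose a men's deal with participant $i\in M$ is honored. Let its men rank their assignments first, its women abstain, and all other women list $i$. Take an available honored women's deal. By the mirror image of (a), it contains no woman of the men's deal. So it contains a woman who lists $i$ and does not get him. By the mirror image of (a) again, $i$ participates in it, and so he is matched to one of its women. That woman is his partner in the men's deal, a contradiction. ∎

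**Lemma 8.** *There is an admissible men-efficient mechanism $h_f$ that honors every men's deal honored by $f$.*

*Proof.* Fix an order of the men, to be used in all residual markets. We use induction on the number of agents. If an honored men's deal with submatching $\nu$ is available at $R$, put

$$h_f(R)=\nu\cup h_{f/\nu}(R).$$

Otherwise use serial dictatorship of the men in the fixed order, with the royal man moved to the front if $f$ is royal.

*The definition is consistent.* Suppose honored deals with submatchings $\nu$ and $\nu'$ are both available. Both lie in $f(R)$. The part of the second deal outside $\nu$, if nonempty, is available and honored by $f/\nu$. By induction, starting with $\nu$ gives $\nu\cup\nu'\cup h_{f/(\nu\cup\nu')}(R)$. Starting with $\nu'$ gives the same matching. So $h_f$ is well defined and honors all these deals.

*It is monotone.* Let $R'$ be a monotone transformation of $R$ at $h_f(R)$. A deal available at $R$ remains available at $R'$, and then induction applies. Suppose no honored men's deal is available at $R$. Serial dictatorship is monotone, so it suffices to show that $h_f$ agrees with it at $R'$. We may assume $M$ is nonempty. By Lemma 4 some woman is undominated at $O$. There are three cases.

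- If $|M|=1$, Lemma 7(a) shows that $h_f$ always gives the man his first choice.

- If $W=\{x\}$, then at $R$ she is single if she abstains, since otherwise that outcome would be an available deal. The same holds at $R'$, where the set of willing men has weakly shrunk. At any profile with this property, an available honored deal contains only single men, who are unwilling by Lemma 7(a). The property passes to the residual market. So $h_f$ agrees with serial dictatorship.

- Let $|M|,|W|\ge2$. If every man is dominated at $O$, then $f$ honors no men's deal, by Lemma 7(c) and the mirror image of Lemma 4. Otherwise $f$ is royal by Lemma 6. The royal man gets his first choice in $h_f(R)$, so he has the same first choice at $R'$. By Lemma 7(b), no honored men's deal is available at $R'$.

*It is men-efficient.* Fix the women's reports and a matching $\mu$. Let each man list his partner in $\mu$, or abstain if single. An available honored deal is carried out even if its women abstain, so its couples belong to $\mu$. By Lemma 7(a), its single men are single in $\mu$. Serial dictatorship also selects $\mu$. By induction, $h_f$ selects $\mu$.

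So for fixed reports of the women, $h_f$ is group strategy-proof for the men and onto. It is therefore men-efficient, and hence Pareto efficient. ∎

*Proof of Theorem 1.* If every woman is dominated at $O$, then $f$ is led by the men, by Lemmas 4 and 8. If every man is dominated at $O$, it is led by the women. Otherwise it is royal by Lemma 6. Parts (b) and (c) of Lemma 7 and their mirror images show that the three forms are mutually exclusive. The last assertion follows. ∎

### A.5 Proof of Proposition 1

The mechanisms described are monotone and respect unanimity, so they are admissible.

Conversely, let $G(T)$ be $x$'s option set when $T$ is the set of willing men. Let $K$ be the set of men who can force her at $O$, and let $F$ be the set of men who are her options at $O$. For $a\notin T$,

$$G(T\cup\{a\})\ \text{ is one of }\ G(T),\qquad G(T)\cup\{a\},\qquad\{a\}.\tag{1}$$

The first holds by nonbossiness if $a$ and $x$ do not meet. If they meet, Lemma 1 gives the third when he can force her and the second when he cannot.

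By efficiency and monotonicity, any man matched to $x$ while she abstains belongs to $T\cap K$. So if $T\cap K$ is empty, she is single when she abstains. Adding the men of $T$ one at a time, each meets her and cannot force her. Hence $G(T)=\{\emptyset\}\cup F\cup T$.

If $T\cap K$ is nonempty, monotonicity gives $\emptyset\notin G(T)$. She can then obtain each of her options while abstaining, so $G(T)\subseteq T\cap K$. By (1), $G(T)=G(T\cap K)$.

Also by (1), for nonempty $T\subseteq T'\subseteq K$, the set $G(T')\cap T$ is either empty or equal to $G(T)$. A choice function on all nonempty subsets of a finite set with this property maximizes a weak order (Arrow, 1959). ∎

### A.6 Proof of Proposition 2

Under $h$, a man who abstains is single, so no woman can force a man. Thus each man $a\in g_x$ has $x$ as his favorite in their two-agent problem. If she could choose $\emptyset$, the outcome would not be men-efficient. So her options are men. Since she has at least two, no suitor can force her. By Lemma 1(b), the set $A_a$ of a suitor's options other than $x$ is independent of her report. It contains $\emptyset$.

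(1) Let $a,b$ be distinct suitors, and let $u\in A_b$ be a woman. Let $b$ list $x,u$, which leaves $g_x$ unchanged by (F3). When $x$ chooses $a$, $b$ gets $u$ and prefers $x$. By men-efficiency and (F1), $u\in A_a$ at the modified profile. When $x$ chooses $b$, his modification is monotone. So (F2) gives $u\in A_a$ at the original profile. Hence all suitors have the same set, which we write as $A\cup\{\emptyset\}$.

(2) Let $x$ choose a suitor $a$, and take a woman $u\notin A\cup\{x\}$. She is not single, since then she would be an option for $a$. So she is matched to a man $l$ who is not a suitor. If $l$ can force $x$, he dominates her and his assignment is independent of her report.

Suppose he cannot. Let $x$ rank him last, and let him move her to the top. Whichever suitor she chooses, the outcome is unchanged. By men-efficiency, $u$ is now an option for $a$. By Lemma 1(b), $a$ can take $u$ while $x$ chooses another suitor. Restoring $l$'s report is then monotone, so $u\in A$, a contradiction.

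(3) Suppose $u\in A$ and $a,b,c$ are distinct suitors. Let $b$ and then $c$ list $x,u$. Each change preserves $g_x$ and the mover's own options, so by (1) it preserves $A$. When $x$ chooses $a$, both $b$ and $c$ get $u$, which is impossible. ∎
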